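# Parameter-free acoustic models for superfluid circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic lumped-element models describe oscillating superfluid circuits well, but they rely on a fitted end correction. We remove the fit and bound the error. For any trap, we prove two-sided bounds on the Bogoliubov frequencies in terms of an $LC$ network whose elements are static properties of the ground state. For two circular reservoirs joined by a straight channel with ideal walls, we find the long-channel end correction exactly. It does not follow the square-root law assumed previously. We also derive a closed equation for the oscillation frequency with no adjustable parameter. Within planar acoustics, we prove it accurate to 1% whenever the channel is no wider than the reservoir radius and its area does not exceed that of a reservoir.

---

Atomtronics seeks to assemble ultracold gases into circuits [1]. Designing such circuits requires models that predict their behavior before they are built or simulated. The basic test case is a pair of reservoirs joined by a channel.

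Early models of this circuit assigned its kinetic inductance to the channel alone [2,3]. Gauthier *et al.* [4] showed that the flow inside the reservoirs matters, and described it by an acoustic end correction. They fitted this correction to Gross-Pitaevskii equation (GPE) simulations, with frequency residuals of up to 5.2%. A recent Fermi-gas experiment also fits its inductance [5]. In classical acoustics, end corrections and variational bounds on them go back to Rayleigh [6,7]. For planar cavities, small-aperture expansions contain a logarithm [8,9], as do the related narrow-escape times [10,11] and dumbbell eigenfunctions [12]. These expansions give no numerical error bound for a cavity coupled to a channel of finite width, and the channels of Ref. [4] are up to a reservoir diameter wide.

In this Letter, we first derive the lumped-element model from the linearized GPE, with error bounds valid in any trap. We then solve the geometry of Ref. [4] at finite channel width, obtaining its end correction and its frequency without a fit. Proofs are in the Supplemental Material. All numbers are evaluations of the displayed formulas, and no simulations are used.

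*Circuit overview.—* Two disks of radius $r$, separated by a gap $\ell$, are joined by a straight channel of width $w=2r\sin\alpha$, with $0<\alpha\le\pi/2$. The channel area outside the disks is $w\bar\ell$, where

$$\bar\ell=\ell+r\,(2-\cos\alpha-\alpha/\sin\alpha).$$

The gas is tightly confined along $z$, with Thomas-Fermi radius $l_z$. The model of Ref. [4] reads

$$\omega^2=\frac{2c^2w}{\pi r^2(\ell+\delta)},\qquad \delta\propto\sqrt{\mathcal S},\qquad \mathcal S=2l_zw, \tag{1}$$

where $c$ is the speed of sound. The fitted values of $\delta/\sqrt{\mathcal S}$ were 2.14 to 2.26.

*Acoustic circuit model.—* Consider the GPE ground state of repulsive atoms of mass $m$ in any confining potential. Let $n(\mathbf r)$ be its density and $\mu$ its chemical potential, and define $\kappa=\partial n/\partial\mu$ and $\chi=\kappa/n$. The acoustic frequencies $0=\Omega_0<\Omega_1\le\dots$ are given by

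$$-\nabla\cdot(n\nabla\Phi)=m\Omega^2\kappa\,\Phi. \tag{2}$$

This is Stringari's equation [13], with the exact $n$ and $\kappa$ replacing their Thomas-Fermi forms. Our first result is that every Bogoliubov frequency $\omega_j$ obeys

$$\Omega_j\le\omega_j\le\Omega_j\sqrt{1+(\hbar\chi_j\Omega_j/2)^2}. \tag{3}$$

Here $\chi_j^2$ is the maximum of $\int n\chi^2|\nabla\Phi|^2/\int n|\nabla\Phi|^2$ over nonconstant combinations of modes $0,\dots,j$, so $\chi_j\le\sup\chi$. In a uniform gas $\chi=1/\mu$, and the upper bound is an equality.

Now divide the trap into any $M$ connected cells, with capacitances $C_i=\int_{\text{cell }i}\kappa$. For filling rates $I_i$ that sum to zero, define the inductance matrix by

$$\sum_{i,i'} L_{ii'}I_iI_{i'}=\min\ m\!\int\frac{|\mathbf j|^2}{n},\qquad -\nabla\cdot\mathbf j=\frac{\kappa I_i}{C_i}\ \text{ in cell } i. \tag{4}$$

The nonzero frequencies $\omega_j^{LC}$ of this network satisfy

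$$\frac1{(\omega^{LC}_j)^2}-\frac{\hbar^2\chi_j^2}{4}\ \le\ \frac1{\omega_j^2}\ \le\ \frac1{(\omega^{LC}_j)^2}+\frac1{\Omega_{\rm cell}^2} \tag{5}$$

for $1\le j<M$. Here $\Omega_{\rm cell}$ is the lowest nonzero frequency of Eq. (2) in any single sealed cell. Equation (5) covers soft walls, tunnel barriers and any number of reservoirs.

*End correction.—* To obtain closed forms, we idealize the circuit as Eq. (1) does. The potential depends only on $z$ and is even. The side walls reflect without depleting the gas, which is a Neumann condition on the wave function.

The modes then separate. The oscillator mode is the lowest solution of $-\nabla^2u=k^2u$ on the planar dumbbell that is odd under exchange of the reservoirs. With $mc^2=\int n\,dz/\int\kappa\,dz$, its Bogoliubov frequency satisfies

$$-\frac{\hbar^2}{4}\frac{\int n\chi^2dz}{\int n\,dz}\ \le\ \frac1{\omega^2}-\frac1{c^2k^2}\ \le\ \frac1{\Omega_z^2}. \tag{6}$$

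The constant $\Omega_z$ depends only on the vertical profile, and equals $\sqrt{5/2}\,\omega_z$ for a Thomas-Fermi profile of trap frequency $\omega_z$. For $\omega/2\pi\approx12$ Hz and $\omega_z/2\pi=300$ Hz, we estimate both relative corrections to be below $10^{-3}$. It therefore suffices to find $k$.

In the planar problem, take the two disks and the channel as cells. Equation (4) then defines $\delta$ in Eq. (1) uniquely. Our second result is its exact long-channel limit, valid at every width:

$$\delta_\infty=2r(1-\cos\alpha)+\frac w\pi\left[2H_\nu+\frac14+\ln\frac{w\,(1-t_0^2)}{8\pi r\,t_0\,P_\nu(t_0)^2}\right]. \tag{7}$$

Here $\nu=1-\alpha/\pi$, $P_\nu$ is the Legendre function, $t_0\in(0,1)$ solves $P_\nu(-t_0)=0$, and $H_\nu=\int_0^1(1-x^\nu)/(1-x)\,dx$. For $w\ll r$, Eq. (7) reduces to the logarithmic form expected from small-aperture theory,

$$\delta_\infty\simeq(2w/\pi)\left[\ln(\pi r/2w)+9/8\right].$$

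The end correction thus depends on $r$ and not on $l_z$, so $\delta\propto\sqrt{\mathcal S}$ cannot hold in general. Equation (7) also explains why that law fitted the data. For $r=20\ \mu$m, it gives $17.1\ \mu$m at $w=12.5\ \mu$m and $28.8\ \mu$m at $w=40\ \mu$m. With the value $l_z=2.36\ \mu$m quoted in Ref. [4], these are $2.23\sqrt{\mathcal S}$ and $2.09\sqrt{\mathcal S}$. The ratio is nearly constant over this range, and close to the fitted values.

*Oscillation frequency.—* Even with the exact $\delta$, Eq. (1) neglects the compression of the channel and the pressure variation across each reservoir. Our main result includes both. Let $k_0$ be the smallest positive root of

$$\boxed{\ \frac1{(k_0r)^2}=\frac{\pi}{k_0w}\tan\frac{k_0\bar\ell}{2}+\ln\frac{4.9\,r}{w}+\frac{(k_0r)^2}{3}\ } \tag{8}$$

Then, for all $w\le r$ and $0\le\ell\le\pi r^2/w$,

$$|k/k_0-1|<0.01. \tag{9}$$

The constants in Eq. (8) are chosen to lie within analytic bounds and use no data. Those bounds, Eq. (S5), hold for every length and every width up to $2r$. Table I evaluates them for $r=20\ \mu$m.

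**Table I.** Bounds on the exact planar wave number, rounded outward.

| $w$ ($\mu$m) | $\ell$ ($\mu$m) | Bounds on $kr$ | $k_0r$ from Eq. (8) |
|---|---|---|---|
| 12.5 | 1.5 | 0.632–0.641 | 0.637 |
| 12.5 | 35 | 0.383–0.385 | 0.384 |
| 20 | 1.5 | 0.702–0.711 | 0.705 |
| 40 | 1.5 | 0.845–0.865 | outside its range |

To compare with Ref. [4], we read its channel length as the gap $\ell$. For $2\times10^6$ atoms of $^{87}$Rb with scattering length 5.3 nm, the Thomas-Fermi speed $c=\sqrt{2\mu/3m}$ is 2.48 and 2.36 mm/s in the first two rows. Equation (8) then predicts 12.6 and 7.2 Hz. The fitted curve of Ref. [4], with $c=2376\ \mu$m/s, $\delta=2.18\sqrt{\mathcal S}$ and $l_z=2.36\ \mu$m, gives 12.5 and 7.4 Hz.

The 1% guarantee concerns the ideal-wall problem. The experiment also has healing layers, walls of finite sharpness and a weak radial trap, which we expect to shift the frequency by several percent. Equations (3) and (5) include these effects, but need the actual ground state as input.

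*Outlook.—* The small oscillations of a superfluid circuit can be predicted from static quantities, with a known error. Equation (7) suggests a direct test. Halving $l_z$ at fixed planar geometry should leave $\delta$ unchanged, whereas the square-root law lowers it by 29%. Equation (5) applies unchanged to filters and other networks with many reservoirs. Our results concern linear oscillations and do not address the turbulent regime at large bias.

---

# Supplemental Material

## Superfluid acoustic theory

We use the exact hydrodynamic form of the Bogoliubov equations [14]. For a density change $n\sigma$ and velocity $\nabla\Phi$, it is

$$\partial_t\sigma=\mathcal D\Phi,\qquad m\,\partial_t\Phi=-\mathcal K\sigma,$$

where $\mathcal D=-n^{-1}\nabla\cdot n\nabla$, $\mathcal K=gn+\hbar^2\mathcal D/4m$, and $g>0$ is the interaction strength. Both operators are symmetric for the inner product $\langle f,f'\rangle_n=\int nff'$.

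Write $W=\int n|\nabla\Phi|^2$ and $P=\int\kappa\Phi^2$. The $\omega_j^2$ are the min-max values of $W/(m\langle\Phi,\mathcal K^{-1}\Phi\rangle_n)$. The $\Omega_j^2$ are those of $W/(mP)$.

Differentiating the stationary GPE with respect to $\mu$ gives $\mathcal K\chi=1$, so $\chi>0$ by the maximum principle. Integration by parts then gives

$$\langle\chi f,\mathcal K\chi f\rangle_n=\int\kappa f^2+X[f],\qquad X[f]=\frac{\hbar^2}{4m}\int n\chi^2|\nabla f|^2 .$$

The variational formula for the inverse of a positive operator becomes

$$\langle\Phi,\mathcal K^{-1}\Phi\rangle_n=\max_f\left\{2\!\int\kappa\Phi f-\int\kappa f^2-X[f]\right\}.$$

Dropping $X$ gives an upper bound. Restricting $f$ to multiples of $\Phi$ gives a lower bound. Together,

$$\frac{P^2}{P+X[\Phi]}\le\langle\Phi,\mathcal K^{-1}\Phi\rangle_n\le P. \tag{S1}$$

The right inequality proves $\omega_j\ge\Omega_j$. On the span of acoustic modes $0,\dots,j$, we have $W\le m\Omega_j^2P$ and $X\le\hbar^2\chi_j^2W/4m$. Using this span as a trial space, the left inequality proves the rest of Eq. (3).

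## Superfluid acoustic circuit

The argument is a projection estimate of the kind used for guaranteed finite-element eigenvalue bounds [15]. Work with functions of zero mean in $L^2(\kappa)$. Let $\mathcal G$ be the inverse of $-(m\kappa)^{-1}\nabla\cdot n\nabla$, with eigenvalues $\Omega_j^{-2}$. Let $\Pi$ project onto functions that are constant in each cell.

If $f=I_i/C_i$ in cell $i$, the minimizer in Eq. (4) is $\mathbf j=n\nabla(\mathcal Gf)/m$. Hence

$$\|f\|^2=\sum_i I_i^2/C_i,\qquad \langle f,\mathcal Gf\rangle=\sum_{i,i'} L_{ii'}I_iI_{i'} .$$

The $(\omega_j^{LC})^{-2}$ are therefore the nonzero eigenvalues of $\Pi\mathcal G\Pi$, and so also of $\mathcal G^{1/2}\Pi\mathcal G^{1/2}$.

In each cell, $(1-\Pi)\Phi$ has zero mean. The definition of $\Omega_{\rm cell}$ gives $\|(1-\Pi)\Phi\|^2\le W/(m\Omega_{\rm cell}^2)$. Setting $\Phi=\mathcal G^{1/2}f$, for which $W=m\|f\|^2$, yields

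$$0\le\mathcal G-\mathcal G^{1/2}\Pi\mathcal G^{1/2}\le\Omega_{\rm cell}^{-2}.$$

By the min-max principle, $0\le\Omega_j^{-2}-(\omega_j^{LC})^{-2}\le\Omega_{\rm cell}^{-2}$. Equation (3) gives $0\le\Omega_j^{-2}-\omega_j^{-2}\le\hbar^2\chi_j^2/4$. These two statements prove Eq. (5).

## Reduction to the plane

With ideal walls, $n=n(z)$ and the modes have the form $\Phi=u(x,y)\vartheta(z)$. The trial function $\vartheta=1$ in Eq. (S1) gives the left side of Eq. (6).

For the right side, the lowest mode has even $\vartheta$. Write $\vartheta=\vartheta_0+\vartheta_1$, with $\vartheta_0$ constant and $\int n\vartheta_1\,dz=0$. Define $m\Omega_z^2$ as the infimum of $\int n\vartheta_1'^2dz/\int\kappa\vartheta_1^2dz$ over such functions. In the norm of $L^2(\kappa)$,

$$W/m\ \ge\ c^2k^2\|u\vartheta_0\|^2+\Omega_z^2\|u\vartheta_1\|^2 .$$

The triangle and Cauchy-Schwarz inequalities give $P\le[(ck)^{-2}+\Omega_z^{-2}]\,W/m$. With Eq. (S1), this proves the claim.

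For a Thomas-Fermi profile, the vertical modes are the Legendre polynomials $P_j(z/l_z)$, with squared frequencies $j(j+1)\omega_z^2/2$. The minimizer is $P_2+1/5$, which gives $\Omega_z^2=5\omega_z^2/2$.

## Bounds on the oscillation frequency

From here on, $r=1$ and $\lambda=k^2$. Half of the circuit consists of a disk $D$ and a channel

$$\mathcal C=\{|y|<w/2,\ 0<x<h(y)\},\qquad h=\ell/2+1-\cos\theta,\quad y=\sin\theta .$$

The two regions meet on the arc $|\theta|<\alpha$. The mode $u$ is positive, even in $y$, and vanishes at $x=0$. Angle brackets denote the average over $y$. We put $\bar h=\langle h\rangle=\bar\ell/2$ and $h_m=\max h$, and define

$$s=\sin\frac\alpha2,\qquad a_1=\frac\alpha w+\frac{\cos\alpha}2,\qquad a_2=1-\frac{w^2}6,\qquad d=1-a_1,\qquad b_1=1-\frac d{s^2},$$

$$U=\frac78-\ln w+\frac{\alpha\cos\alpha}{w}+\frac{\alpha^2}{w^2},\qquad \gamma^2=U-\frac18+\ln s-b_1^2 .$$

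With $Y_q=J_q(k)/[kJ_q'(k)]-1/q$ for $q\ge1$, let

$$T=\frac{\pi\tan k\bar h}{kw},\qquad R=a_1^2Y_1+\lambda\Big(\frac{a_2^2}{24}+\frac1{192}\Big),\qquad F=T+U+R-\frac1\lambda. \tag{S2}$$

The error terms are

$$E_1=\frac{\pi}{kw}\big(\langle\tan kh\rangle-\tan k\bar h\big)+0.031\lambda+0.01\lambda^2, \tag{S3}$$

$$E_2=\beta^2+\Big(\gamma+\frac{s^4\lambda}{16}\Big)^2+\frac{d^2\lambda T}{6},\qquad \beta=b_1+s^2\Big[a_1Y_1+\frac{(1-s^2)a_2\lambda}{6}-\frac\pi w\Big]. \tag{S4}$$

We prove that, for all $\ell\ge0$ and $0<w\le2$, the exact wave number satisfies

$$\lambda\le0.91,\qquad kh_m<\pi/2,\qquad -E_1\le F\le E_2. \tag{S5}$$

Table I lists the roots of $F+E_1$ and $F-E_2$, both of which increase with $k$ in this range.

*Preliminary bounds.—* The trial function $\max(0,x-\ell/2)$ gives $\lambda\le(\pi+wd)/(5\pi/4)\le0.91$. The trial function equal to $\sin(\pi x/2h_m)$ for $x<h_m$, and to 1 beyond, gives $kh_m<\pi/2$.

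Let $Q_A(v)=\int_A(|\nabla v|^2-\lambda v^2)$ for a region $A$. For $v$ vanishing at $x=0$, minimizing along each line of constant $y$ gives

$$Q_{\mathcal C}(v)\ge\int k\cot(kh)\,v(h,y)^2\,dy\ge0. \tag{S6}$$

*Response of a reservoir.—* Let $p(\theta)$ be an even flux density on the arc with $\int p\,d\theta=1$, and write $(p,v)=\int pv\,d\theta$. Define

$$Z[p]=\sum_{\Lambda>0}\frac{(p,u_\Lambda)^2}{\Lambda-\lambda},$$

summed over the normalized Neumann modes of the disk. Separation of variables gives

$$\pi Z[p]=\frac18+Y_0+\sum_{q\ge1}\Big(\frac1q+Y_q\Big)a_q[p]^2,\qquad a_q[p]=(p,\cos q\theta), \tag{S7}$$

where $Y_0=1/\lambda-1/8-J_0(k)/[2kJ_1(k)]$.

Each $Y_q$ is a positive combination of terms $\lambda/(\Lambda-\lambda)$. Therefore

$$\eta_q\lambda\le Y_q\le\frac{\eta_q\lambda}{1-\lambda/\Lambda_q},\qquad \eta_0=\frac1{192},\quad \eta_q=\frac1{2q^2(q+1)}. \tag{S8}$$

Here $\Lambda_q$ is the lowest nonzero disk eigenvalue of angular order $q$. It exceeds 3.3899 for $q=1$ and 9.32 otherwise.

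To treat the static sum, substitute $\cos\theta=1-s^2+s^2\cos\varphi$ and put $b_j[p]=(p,\cos j\varphi)$. Expanding the logarithmic kernel in each angle gives

$$\sum_{q\ge1}\frac{a_q[p]^2}{q}=-\frac12\iint p(\theta)p(\theta')\ln|2\cos\theta-2\cos\theta'|\,d\theta\,d\theta'=-\ln s+\sum_{j\ge1}\frac{b_j[p]^2}{j}. \tag{S9}$$

Uniform flow in the channel corresponds to $p_0=\cos\theta/w$. Its moments are the $a_1$, $a_2$ and $b_1$ defined above. Integration by parts gives

$$\int_{-\alpha}^{\alpha}\ln|e^{i\theta}-e^{i\theta'}|\cos\theta'\,d\theta'=\sum_\pm\Big(\frac w2\pm y\Big)\ln\Big(2\sin\frac{\alpha\pm\theta}2\Big)-\alpha\cos\theta-\frac w2 .$$

A second integration yields $1/8+\sum_q a_q[p_0]^2/q=U$. Equation (S9) then shows that $\gamma^2=\sum_{j\ge2}b_j[p_0]^2/j$.

*Lower bound.—* In $D$, split $u$ into its mean $u_0>0$ and a remainder $u_\perp$. The eigenvalue equation gives

$$Q_{\mathcal C}(u)+Q_D(u_\perp)=\pi\lambda u_0^2 .$$

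Equation (S6), the mode expansion in the disk and the Cauchy-Schwarz inequality bound the averages on the arc:

$$\langle u\rangle^2\le Q_{\mathcal C}(u)\,\frac{\langle\tan kh\rangle}{kw},\qquad \langle u_\perp\rangle^2\le Q_D(u_\perp)\,Z[p_0].$$

Since $u_0=\langle u\rangle-\langle u_\perp\rangle$, one more use of Cauchy-Schwarz gives

$$\frac1\lambda\le\frac{\pi\langle\tan kh\rangle}{kw}+\pi Z[p_0].$$

Now apply Eq. (S8) to every term of Eq. (S7) with $q\ne1$. Using $|a_q[p_0]|\le1$, $\sum_{q\ge3}\eta_q<0.031$ and $\sum_{q\ne1}\eta_q<0.078$, we obtain $F\ge-E_1$.

*Upper bound.—* Let $p$ be the true flux of $u$ through the arc, normalized to 1. Green's identity in the disk gives $Q_D(u)=Z[p]-1/(\pi\lambda)$.

In the channel, $Q_{\mathcal C}(u-v)\ge0$ implies $Q_{\mathcal C}(u)\ge2(p,v)-Q_{\mathcal C}(v)$ for every $v$ vanishing at $x=0$. Since $Q_D(u)+Q_{\mathcal C}(u)=0$,

$$1/\lambda\ \ge\ \pi Z[p]+\pi\,[2(p,v)-Q_{\mathcal C}(v)]. \tag{S10}$$

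Let $v_*(x)=\sin kx/(kw\cos k\bar h)$. Choose $v=v_*$ for $x\le\ell/2$, and continue it linearly with slope $1/w$. With $\Delta_j=b_j[p]-b_j[p_0]$, we have

$$(p,v)=v(\bar h)-s^2\Delta_1/w .$$

The integrand $v'^2-\lambda v^2$ decreases for $x>\ell/2$. Jensen's inequality therefore gives $Q_{\mathcal C}(v)\le Q_{\rm rect}(v)$, where the rectangle has length $\bar h$ and width $w$. Completing the square,

$$2v(\bar h)-Q_{\rm rect}(v)=T/\pi-Q_{\rm rect}(v-v_*).$$

The difference $v-v_*$ is nonzero only on $(\ell/2,\bar h)$, an interval of length $d$. There, $|v'-v_*'|\le k\tan(k\bar h)(\bar h-x)/w$. Hence

$$\pi Q_{\rm rect}(v-v_*)\le\tfrac13\,T\lambda d^3\,k\tan k\bar h\le\tfrac16\,d^2\lambda T .$$

The last step uses $k\tan k\bar h\le1/(h_m-\bar h)$, which follows from $kh_m<\pi/2$. It also uses $h_m-\bar h\ge2d$, which holds because $h$ is convex in $y^2$.

In Eq. (S7), drop the nonnegative $Y_q$ with $q\ge3$, and use $Y_0\ge\lambda/192$ and $Y_2\ge\lambda/24$. The two remaining moments are

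$$a_1[p]=a_1+s^2\Delta_1,\qquad a_2[p]=a_2+4s^2(1-s^2)\Delta_1+s^4\Delta_2 .$$

Bound their squares below by their tangents at $p_0$, and use Eq. (S9). Equation (S10) becomes

$$\frac1\lambda\ge T+U+R-\frac{d^2\lambda T}6+\Delta_1^2+2\beta\Delta_1+\frac{\lambda a_2s^4}{12}\Delta_2+\sum_{j\ge2}\frac{\Delta_j^2+2b_j[p_0]\Delta_j}{j}.$$

The minimum over $\Delta_1$ is $-\beta^2$. By the triangle inequality, the minimum over the other $\Delta_j$ is at least $-(\gamma+\sqrt2\lambda a_2s^4/24)^2$. This proves $F\le E_2$ and completes Eq. (S5).

## Accuracy of the closed equation

Assume $w\le1$ and $w\ell\le\pi$. On this interval, the elementary functions defined above satisfy

$$\frac{w^2}{24}\le d\le\frac{w^2}{23},\qquad s^2\le0.067w^2,\qquad \gamma^2\le0.0026,\qquad 0<b_1-\frac{\pi s^2}{w}\le\frac13-0.19w,$$

$$\frac{13}8-\frac{w^2}{44}\le U+\ln w\le\frac{13}8-\frac{w^2}{48},\qquad \langle h^2\rangle-\bar h^2=1-\frac{w^2}{12}-a_1^2\le0.0016w^4 .$$

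These follow from the power series of $\arcsin(w/2)$ and $\sqrt{1-w^2/4}$.

The series of $Y_1$ has positive coefficients and begins $\lambda/4+7\lambda^2/96$. Together with Eq. (S8), this gives

$$0.2968-0.0357w^2+0.066\lambda\ \le\ R/\lambda\ \le\ 0.297-0.033w^2+0.089\lambda. \tag{S11}$$

The right inequality requires $\lambda\le0.57$, which we establish next.

*Range of $\lambda$.—* From $\lambda\le0.91$ we get $0<\beta\le1/3$. The inequality $F\le E_2$ then gives

$$1/\lambda\ge0.999\,T+\ln(1/w)+1.488+0.26\lambda .$$

Since $T\ge\pi w/24$, it follows that $\lambda\le0.57$ and $\lambda(T+1.48)\le1.002$. Inserting these in Eq. (S4) gives

$$E_2\le B(w)=\big(\tfrac13-0.19w+0.018w^2\big)^2+0.003 .$$

Thus $1/\lambda\ge\ln(1/w)+0.13w+13/8-w^2/44-B+0.26\lambda$. Solving this quadratic inequality shows that

$$\lambda\le\min\{0.215+0.47w,\ \ 0.27+0.29w,\ \ 0.543\}. \tag{S12}$$

*Curved end of the channel.—* We have $k\bar h\tan k\bar h=\lambda Tw\bar h/\pi\le0.515$, so $k\bar h\le0.662$. Also $h_m-\bar h\le0.093w^2$, so $\sec^2kh_m\le1.82$. By Taylor's theorem, the first term of $E_1$ is at most

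$$\frac{\pi k}{w}\big(\langle h^2\rangle-\bar h^2\big)\tan kh_m\sec^2kh_m\le1.82\times0.0016\,w^4(\lambda T+0.54\lambda)\le0.003w^4 .$$

*Residual of Eq. (8).—* Let $G=T+\ln(4.9/w)+\lambda/3-1/\lambda$, evaluated at the exact $k$. Equations (S5), (S11) and (S12) give

$$\begin{aligned}
G&\le\ln4.9-\tfrac{13}8+\tfrac{w^2}{44}+B+\lambda(0.0366+0.0357w^2-0.066\lambda)\\
&\le0.0835-0.126w+0.0785w^2,\\[4pt]
-G&\le\tfrac{13}8-\ln4.9-\tfrac{w^2}{48}+0.003w^4+\lambda(0.099\lambda-0.005-0.033w^2)\\
&\le0.048-0.0178w^2 .
\end{aligned}$$

Multiplying by Eq. (S12) leaves piecewise polynomials of degree at most three on $[0,1]$. The first is below 0.0196, with its maximum at $w=1$. The second is below 0.0186. Hence $|\lambda G|\le0.0196$.

Finally, write $G=\mathcal M(k)-1/k^2$. The function $\mathcal M$ is increasing, and $k_0^2\mathcal M(k_0)=1$. It follows that $k^2/k_0^2$ lies between 1 and $k^2\mathcal M(k)=1+\lambda G$. Therefore $|k^2/k_0^2-1|\le0.0196$, which proves Eq. (9).

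## Exact end correction

Consider the unit disk in the complex $z$ plane, with a semi-infinite channel along the positive real axis. The upper half of this domain is a triangle bounded by one circular arc and two straight lines. Its vertices are $-1$, $\infty$ and $e^{i\alpha}$, with angles $\pi/2$, $0$ and $(\nu+\frac12)\pi$.

By Schwarz's theorem [16], the conformal map of a half-plane onto such a triangle is a ratio of two solutions of a hypergeometric equation. The exponent differences are the angles divided by $\pi$. Place the vertices at $t^2=0,1,\infty$. In the variable $t$, the equation is then Legendre's equation of degree $\nu$.

Since $z\to\infty$ as $t\to1$, the denominator must be the regular solution $P_\nu(t)$. Reflection in the circle gives $z(-t)=1/z(t)$, and $z(0)=-1$. These conditions fix

$$z(t)=-\frac{P_\nu(-t)}{P_\nu(t)} .$$

The center of the disk corresponds to $t_0$. The Wronskian and the logarithmic behavior of $P_\nu$ near $-1$ [17] give

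$$z'(t)=\frac{w}{\pi(1-t^2)P_\nu(t)^2},\qquad z=\cos\alpha-\frac w{2\pi}\Big[\ln\frac{1-t}2+2H_\nu\Big]+o(1)\quad(t\to1). \tag{S13}$$

The variable $\zeta=\ln[t^2/(1-t^2)]$ maps the whole domain onto the strip $|\mathrm{Im}\,\zeta|<\pi$. Let $\zeta_0$ be the image of the center. A unit flux from the channel into a point sink at the center has the potential

$$(2\pi)^{-1}\ln|e^\zeta-e^{\zeta_0}| .$$

Equation (4) requires the sink to be spread uniformly over the disk. This leaves the potential outside the disk unchanged. Inside, it replaces $\ln|z|$ by $(|z|^2-1)/2$, whose mean is $-1/4$. The rest of the potential is harmonic, so its mean equals its central value. The mean potential in the disk is therefore

$$\frac1{2\pi}\Big[\zeta_0+\ln\frac{d\zeta}{dz}\Big|_{z=0}-\frac14\Big]=\frac1{2\pi}\Big[\ln\frac{2\pi t_0P_\nu(t_0)^2}{w(1-t_0^2)}-\frac14\Big]. \tag{S14}$$

At the channel midpoint $z=1+\ell/2$, Eq. (S13) gives the potential

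$$\frac{1+\ell/2-\cos\alpha}{w}+\frac{2H_\nu-\ln4}{2\pi}. \tag{S15}$$

The neglected terms are transverse channel modes, which vanish exponentially as $\ell\to\infty$. By Green's identity, the difference between Eqs. (S15) and (S14) is the Dirichlet integral of half the circuit, $(\ell+\delta)/2w$. This proves Eq. (7).

As an independent check, the variational argument for Eq. (S5) can be applied to the static problem. For every $\ell$, it gives

$$0\le 2d+\frac{2wU}{\pi}-\delta\le\frac{2w}{\pi}\Big[\gamma^2+\Big(b_1-\frac{\pi s^2}{w}\Big)^2\Big].$$

For $r=20\ \mu$m, this confines $\delta$ to $16.8$–$17.3\ \mu$m at $w=12.5\ \mu$m, and to $27.7$–$29.0\ \mu$m at $w=40\ \mu$m. Equation (7) has $t_0=0.1076$ and $0.6522$ at these widths. It gives $17.1$ and $28.8\ \mu$m, inside both intervals.
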